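\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\av}[1]{\la\!\la #1\ra\!\ra}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sB}{\mathsf B}
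\newcommand{\sE}{\mathsf E}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sT}{\mathsf T}
\newcommand{\sm}{\mathsf m}
\newcommand{\sn}{\mathsf n}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Law}{Law}

\begin{document}

\title[Real moments and upper tail of the critical 2d SHF]{Complete asymptotics of the real moments and the upper tail of the critical 2d Stochastic Heat Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_t$ be the mass that the critical $2d$ Stochastic Heat Flow assigns to a test function at time $t$. Ganguly and Nam showed that its integer moments grow at least like $\exp(\exp(ch))$, and Frank and Seiringer identified the exponential rate $\kappa\approx2.148$ of the associated binding energies. We prove that $\log\log\E[X_t^h]-\kappa h$ has a complete asymptotic expansion in powers of $h^{-1/2}$ as $h\to\infty$ through \emph{real} values. Non-integer orders are not described by Feynman diagrams or by the delta-Bose gas, and they are what is needed to pass from moments to probabilities. We deduce the expansion of $\log\P(X_t>z)/\log z$ to all orders in $(\log\log z)^{-1/2}$. The proof works directly with the law of the field. It shows that the test function with the largest $h$-th moment is close to a soliton, and it reduces the problem to a one-dimensional semiclassical equation for the width of that soliton.
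\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In two dimensions the equation $\partial_tZ=\frac12\Delta Z+\beta\xi Z$, driven by space-time white noise, has no classical solution. A non-trivial limit exists if the noise is regularized and $\beta$ is sent to zero inside a critical window indexed by $\theta\in\R$. This limit is the critical $2d$ Stochastic Heat Flow (SHF) $\mathscr Z^\theta_{s,t}(\mathrm dx,\mathrm dy)$. It was obtained from directed polymers by Caravenna, Sun and Zygouras \cite{CSZ1}, and from the mollified equation by Tsai \cite{Tsai}. We use the normalization of \cite{CSZ1,GN} and study the large values of
\[
X_t:=\int\varphi(x)\,\mathscr Z^\theta_{0,t}(\mathrm dx,\R^2).
\]

For integer $h$, the bounds $\exp(ch^2)\le\E[X_1^h]\le\exp(\exp(Ch^2))$ come from \cite{CSZ2} and \cite{GQT}. Ganguly and Nam \cite[Theorem 1.2]{GN} raised the lower bound to $\exp(\exp(ch))$. Li and Wang \cite{LW} then lowered the upper bound to $\exp(\exp(Ch\log h))$. Integer moments are governed by the $h$-particle delta-Bose gas. Frank and Seiringer \cite{FS} recently proved that its binding energy is $e^{\kappa h+o(h)}$, where
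\[
\kappa:=8\pi/a_*\approx 2.148,\qquad a_*:=\|Q\|_{L^2}^2,
\]
and $Q$ is the positive radial decaying solution of $-\Delta Q+Q=Q^3$ on $\R^2$. This confirmed predictions of Rajeev \cite{Raj} and of Hammer and Son \cite{HS}. Petrov \cite{Pet} has predicted two further terms.

Much less is known about the tail. The bounds of \cite{GN}, as improved in \cite{LW}, are
\[
c\,\frac{\log z\,\log\log z}{\log\log\log z}\le-\log\P(X_1>z)\le(\log z)^{C\log\log\log z},
\]
and the leading behavior $\kappa^{-1}\log z\log\log z$ is predicted in \cite{WN}. One obstacle is that consecutive integer moments probe very different values of $\log z$; see Remark \ref{rem:int}.

\subsection{Results}
The main result determines all high real moments, to all orders.

\begin{theorem}\label{main}
There are absolute constants $c_0,c_1,\ldots$ with the following property. Fix $\theta\in\R$, an integer $K\ge0$, and a continuous $\varphi\ge0$, $\varphi\not\equiv0$, with $\sum_{k\in\mathbb Z^2}\sup_{k+[0,1]^2}\varphi<\infty$. As $h\to\infty$ through real values, uniformly in $t\ge e^{-\kappa h+\sqrt h}$,
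\begin{equation}\label{eq:main}
\log\E[X_t^h]=t\,\exp\Big(\kappa h+\theta+\sum_{j=0}^Kc_jh^{-j/2}+O\big(h^{-(K+1)/2}\big)\Big).
\end{equation}
The constant $c_0$ is given by \eqref{c0}, and $c_1=-4\sqrt\pi/\||x|Q\|_{L^2}\approx-1.90$.
\end{theorem}

Because $h$ is real, the theorem can be inverted with no loss of precision.

\begin{theorem}\label{tail}
There are absolute constants $b_0,b_1,\ldots$ with the following property. Fix $\theta,K,\varphi$ as above and $t_0>0$, and put $\ell:=\log\log z-\log t-\theta$. As $\ell\to\infty$, uniformly in $t\ge t_0$,
\[
-\log\P(X_t>z)=\frac{\log z}{\kappa}\Big(\ell+\sum_{j=0}^Kb_j\ell^{-j/2}+O\big(\ell^{-(K+1)/2}\big)\Big).
\]
Here $b_0=-(c_0+1+\log\kappa)$ and $b_1=-c_1\sqrt\kappa$.
\end{theorem}

\begin{remark}\label{rem:int}
The integer case of \eqref{eq:main} does not by itself determine even the leading order of the tail. Let $\Psi(h)$ be the right side of \eqref{eq:main} without the error term. Consider a variable whose logarithm equals $\Psi'(n)$ with probability $e^{\Psi(n)-n\Psi'(n)}$ for each large integer $n$, and equals $0$ otherwise. Its integer moments obey \eqref{eq:main}. Yet the logarithm of its tail jumps by a factor of about $e^\kappa$ at each atom.
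\end{remark}

\begin{remark}
For integer $h$ and $t\to\infty$, the constants $c_0+\gamma$ and $c_1$ correspond to the two terms predicted in \cite[(28)]{Pet}; here $\gamma$ is Euler's constant. Our $c_1$ agrees with that prediction. Petrov's numerical value for the other constant is $-1.91$; we have not evaluated \eqref{c0} numerically. The proofs do not use the results of \cite{GN,LW,FS}.
\end{remark}

\section{Preliminaries and key ideas}

We write $\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of real $L^2$. We put $P_t=e^{t\Delta}$, with kernel $p_t$, and $p^x_t=p_t(\cdot-x)$. Fr\'echet derivatives are denoted by $D$. Constants $C,c>0$ may depend on $\theta,\varphi,K$ only, and $h$ is large. We use the parameters
\begin{equation}\label{par}
\delta=h^{-1/2},\quad \iota=e^{-\log^2h},\quad A=\log^4h,\quad\tau=e^{-M}\ \text{ with }\ \log^2h\le M\le\log^3h.
\end{equation}

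\smallskip\noindent\emph{The mollified equation.} Until the end of Section \ref{sec:mom}, $\varphi\in C_c^\infty$. Let $j$ be a smooth even probability density supported in $\{|x|\le\frac12\}$, and let $U=\beta_\e^2\e^{-2}(j*j)(\cdot/\e)$. Let $v_t\ge0$ solve the It\^o equation
\[
\mathrm dv_t=\Delta v_t\dd t+v_t\dd W_t,\qquad v_0=\varphi,
\]
where $W$ has spatial covariance $U$. The field $v_t$ is smooth and rapidly decaying, with moments of all orders. Its generator is
\[
\cL G(v)=DG(v)[\Delta v]+\tfrac12\iint U(x-y)v(x)v(y)\,D^2G(v)(x,y)\dd x\dd y.
\]
Moreover $\E[v_t^{\otimes n}]=e^{tH_n}\varphi^{\otimes n}$, where $H_n=\sum_i\Delta_i+\sum_{i<j}U(x_i-x_j)$. For $\beta_\e$ in the critical window with parameter $\theta$, the following facts are known as $\e\to0$.
\begin{itemize}
\item[(F1)] $\la1,v_t\ra$ converges in law to $X_t$, up to a fixed dilation of $\varphi$ and a fixed constant factor, neither of which affects \eqref{eq:main}. See \cite[Proposition 1.5]{Tsai} and \cite{CSZ3}. The convergence there is vague; the first moment extends it to the test function $1$.
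\item[(F2)] $B:=\sup\operatorname{spec}H_2\to e^{\theta-\gamma}$. See \cite[Chapter I.5]{AGHH}, and \cite[Appendix]{CSZ2} for the parametrization.
\item[(F3)] $H_n\le e^{Cn^2}$ for small $\e$ \cite[Theorem 1.6]{GQT}.
\end{itemize}
We always take $\e$ small in terms of $h$ and the time horizon.

Let $\psi>0$ be the ground state of $2\Delta+U$, normalized so that $\nu:=U\psi$ is a probability density. It satisfies the first identity below, and the second defines the running coupling $g_t$:
\begin{equation}\label{two}
\nu=U\int_0^\infty e^{-Bs}\,\nu*p_{2s}\dd s,\qquad
\frac{8\pi}{g_t}:=\int_t^\infty\frac{e^{-Bs}}s\dd s=\log\frac1{Bt}-\gamma+O(Bt).
\end{equation}

In the \emph{frame} $(r,a)$ we replace $v$ by $rv(a+r\,\cdot)$ and divide time by $r^2$. The equation keeps its form. The range $\e$ becomes $\e/r$, and $B$ and all growth rates are multiplied by $r^2$. The symbols $U,B,\nu,g_t$ always refer to the current frame.

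\smallskip\noindent\emph{The soliton.} The function $Q$ is Schwartz, with $\|\nabla Q\|^2=a_*$ and $\int Q^4=2a_*$. We need two more facts.
\begin{itemize}
\item[(Q1)] If $\|u\|=1$ and $k=\|\nabla u\|$, then some $q=\pm a_*^{-1/2}kQ(k(\cdot-a))$ satisfies
\[
k^2\|u-q\|^2+\|\nabla(u-q)\|^2\le C\Big(k^2-\frac{a_*}2\int u^4\Big).
\]
This is \cite[Theorem 2.6]{CFL} after scaling.
\item[(Q2)] On $Q^\perp$, the form $-\Delta+1-Q^2$ is coercive. The form $-\Delta+1-3Q^2$ is non-negative there, with null space spanned by $Q+x\cdot\nabla Q$, $\partial_1Q$ and $\partial_2Q$ \cite{Wei,Kwo}.
\end{itemize}

\smallskip\noindent\emph{Quasi-stationary measures.} For a measure $m$ on fields, write $m(G)=\int G\dd m$ and define
\[
F_R(m)=\sup\big\{m(|\la w,v\ra|^h):\|w\|\le1,\ \operatorname{supp}\hat w\subset\{|\cdot|\le R\}\big\},\qquad
\cS(m)=\sup_{R\ge1}R^{-A}F_R(m).
\]
Let $\mathsf f(t)=\E\la1,v_t\ra^h$. This is non-decreasing because $\la1,v_t\ra$ is a martingale. The following rough bounds are proved in the Appendix.

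\begin{lemma}\label{crude}
There are $\lambda_0=h^{-C}e^{\kappa h}$ and $\lambda_1=e^{Ch^2}$ such that, with $\mathsf s(t):=\cS\big(\int_t^{t+1/\lambda_1}\Law(v_s)\dd s\big)$,
\[
\E|\la w,v_t\ra|^h\le C^he^{\lambda_1t}\|w\|^h,\qquad
e^{\lambda_0t-h^3}\le\mathsf f(t)\le e^{h^4}(1+t)^{2h}(1+\mathsf s(t)).
\]
\end{lemma}

\begin{definition}\label{def:qs}
Let $0\le\zeta\le1$ be supported in an interval $[0,T_*]$ that does not depend on $\e$. The measure $m=\int\zeta(t)\Law(v_t)\dd t$ is \emph{quasi-stationary with rate $\lambda$} if
\[
|\zeta'+\lambda\zeta|\le\lambda(2\iota\zeta+\zeta_1)\quad\text{as measures on }\R,\qquad\cS(m)\ge1,\qquad\cS(m')\le e^{-h^4}\cS(m),
\]
for some measure $\zeta_1$ on $[0,T_*]$, where $m':=\int\Law(v_t)\zeta_1(\mathrm dt)$.
\end{definition}

By It\^o's formula, every $C^2$ functional $G$ whose derivatives grow polynomially then satisfies
\begin{equation}\label{ito}
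|m(\cL G)-\lambda m(G)|\le\lambda\big(2\iota\,m(|G|)+m'(|G|)\big).
\end{equation}
Most of the paper is devoted to showing that essentially only one rate can occur.

\begin{proposition}\label{key}
There are universal functions $d_j(M)$, with $|d_j(M)|\le C_jM^{C_j}$, such that the following holds for every $K$ and every $M$ in \eqref{par}. If $m$ is quasi-stationary with rate $\lambda\in[\lambda_0/2,2\lambda_1]$, then
\[
\log\lambda=\kappa h+\theta+\sum_{j=0}^Kd_j(M)\delta^j+O(\delta^{K+1/2}),\qquad m(\la1,v\ra^h)\ge e^{-Ch^2}.
\]
\end{proposition}

\subsection{Key idea}
For non-integer $h$ there is no self-adjoint $h$-particle operator. We use instead a test function $u$ that nearly maximizes $m(|\la u,v\ra|^h)$ on the unit sphere of $L^2$. Maximality alone forces $\sqrt h\,(v/\la u,v\ra-u)$ to be sub-Gaussian under $|\la u,v\ra|^hm$. It also prevents $v$ from putting much mass on small balls. The second property lets us replace the singular noise by a smooth one. The first then shows that $u$ is close to a soliton and controls the remainders of an expansion around it. In that expansion only the width of the soliton is a slow variable.

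This last picture is the one proposed for bosons in \cite{HS,Pet}. Several tools are classical: perturbed test functions \cite{PSV}, Jastrow factors, Bogoliubov's diagonalization, and Born--Oppenheimer reduction. Formulas for the quadratic variation of the SHF in terms of the square of the smoothed field appear in \cite{Nak,Chen}; Section \ref{sec:eff} proves a quantitative relation of this kind under high tilts. For all-order expansions in trapped mean-field Bose gases, see \cite{BPS}.

\subsection{Organization of the article}
Section \ref{sec:eff} derives the equation with smooth noise, Section \ref{sec:sol} locates the soliton, and Section \ref{sec:exp} completes the proof of Proposition \ref{key}. Sections \ref{sec:mom} and \ref{sec:tail} deduce Theorems \ref{main} and \ref{tail}.

\section{An effective equation}\label{sec:eff}

In this section $m$ and $m'$ are as in Definition \ref{def:qs}, multiplied by a common constant. We work in a frame where $\e$ is as small as we like and
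\begin{equation}\label{norm}
B\le1,\qquad\lambda\le h,\qquad F_R(m)\le(2R)^A,\qquad F_R(m')\le e^{-h^3}R^A\qquad(R\ge1).
\end{equation}
Consider the seminorm $\sn(w)=m(|\la w,v\ra|^h)^{1/h}$. A dyadic decomposition in frequency gives the first bound below, and splitting at frequency $1/\tau$ gives the second:
\begin{equation}\label{semi}
\sn(w)\le C\|w\|_{H^{1/4}},\qquad\sn(P_{\tau/2}w)\le e^{A^2/h}\|w\|.
\end{equation}

Fix a function $u$ and a weight $\varpi>0$ with
\[
\|u\|=1,\qquad\|\varpi\|\le C,\qquad|u|+|\Delta u|\le C\varpi,\qquad|\nabla^i\varpi|\le C_i\varpi.
\]
Let $\Pi$ be the projection onto $u^\perp$. Define
\begin{gather*}
Z=\la u,v\ra,\qquad\eta=\sqrt h\,(v/Z-u)\in u^\perp,\qquad\|v\|_Y=|\la u,v\ra|+\|\varpi v\|_{H^{-1}},\\
N=\la\varpi,v\ra+\|\varpi v^*\|,\qquad v^*(x)=\sup_{r\le1,\,|y-x|\le1}r^{-1/2}\int_{|\cdot-y|\le r}v.
\end{gather*}
For $v\ge0$ and $0<t\le1$ we have
\begin{equation}\label{heat}
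\begin{gathered}
\|\varpi P_tv\|_\infty\le Ct^{-3/4}N,\qquad\|\varpi P_tv\|^2\le Ct^{-3/4}N^2,\qquad\|\Delta P_tv\|_Y\le Ct^{-7/8}N,\\
\|v-P_tv\|_Y\le Ct^{1/8}N,\qquad\|v\|_Y\le CN,\qquad\|p_t^x\|_Y^2\le C\log(e/t)\,\varpi(x)^2.
\end{gathered}
\end{equation}
The first bound follows by covering the plane with balls of radius $\sqrt t$. The second uses $\int f^2\le\sup f\int f$ on unit squares. The third uses $|\nabla P_tv|\le Ct^{-1/2}P_{2t}v$, and integrating it in $t$ gives the next two. The last is a Fourier computation.

The noise enters \eqref{ito} through the positive measure
\[
\xi(\chi):=m\Big(\iint U(x-y)v(x)v(y)\,\chi\big(\tfrac{x+y}2,v\big)\dd x\dd y\Big).
\]

\begin{lemma}\label{morrey}
$m(N^h)+\xi(\varpi^2N^{h-2})+e^{h^3}m'(N^h)\le C^h$.
\end{lemma}

\begin{proof}
Let $w\ge0$ be a bump function equal to $1$ on a ball of radius $r\le2$, and put $\phi=\varpi+r^{-3/4}w$. By \eqref{semi}, $\sn(\phi)\le C$ and $\sn(\Delta\phi)\le Cr^{-2}$. Apply \eqref{ito} to $G=\la\phi,v\ra^h$ and use H\"older's inequality on the drift term. Since $\phi\ge\varpi$, this gives
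\[
\xi\big(\varpi^2\la\phi,v\ra^{h-2}\big)\le C^hr^{-2}.
\]
For each dyadic $r$, the supremum defining $v^*(x)$ is controlled by $Cr^{-2}$ balls. So for every fixed $x$,
\[
\xi\big(\varpi^2v^*(x)^{h-2}\big)\le C^h\sum_rr^{-4+(h-2)/4}\le C^h.
\]
Jensen's inequality for the finite measure $\varpi^2\dd x$ now bounds $\xi(\varpi^2N^{h-2})$. The bounds for $m$ and $m'$ follow from \eqref{norm} by the same summation.
\end{proof}

Call $v$ \emph{good} if $N\le h|Z|$. Let $\bar m$ be the image, under $v\mapsto P_\tau v$, of the restriction of $m$ to good fields. By \eqref{heat}, $\bar m$-almost everywhere,
\begin{equation}\label{ae}
\|\eta\|_Y\le Ch^{3/2},\qquad\|\varpi\eta\|^2\le Ch^3\tau^{-3/4},\qquad\|\Delta v\|_Y\le Ch\tau^{-7/8}|Z|.
\end{equation}

Let $\Gamma$ be a quadratic form with $|\Gamma(\eta)|\le C\|\eta\|_Y^2$. Let $\vartheta(s)=h^{1/4}\vartheta_0(h^{-1/4}s)$, where $\vartheta_0$ is smooth, odd, non-decreasing and eventually constant, with $\vartheta_0(s)=s$ on $[0,1]$ and $\vartheta_0(s)\le s\wedge2$ for $s\geq 0$. Define
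\[
G_0(v)=|Z|^he^{\vartheta(\Gamma(\eta))},\qquad
\cL_\tau G(v)=DG(v)[\Delta v]+\frac{g_\tau}2\int v(x)^2D^2G(v)[p_\tau^x,p_\tau^x]\dd x.
\]

\begin{proposition}\label{eff}
There is an absolute constant $C_*$ such that
\begin{equation}\label{diss}
g_\tau\,\bar m(G_0\|\varpi\eta\|^2)\le h^{C_*}\bar m(G_0)+e^{-h}.
\end{equation}
Let $f(\eta)$ be a polynomial of degree at most $C$, given by multilinear forms of norm at most $h^C$ on $Y$. Then
\begin{equation}\label{effeq}
\big|\bar m\big((\cL_\tau-\lambda)(G_0f)\big)\big|\le\iota^c\,\bar m(G_0)+e^{-h}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 0: negligible terms.} If $v$ is not good, then $|Z(P_tv)|\le2N/h$ for $0\le t\le h^{-2}$. Every integrand below is then at most $\tau^{-C}e^{2h^{1/4}}(2/h)^{h-C}$ times $N^h$ under $m$, or times $\varpi^2N^{h-2}$ under $\xi$. By Lemma \ref{morrey}, such fields contribute at most $e^{-3h}$, and so does $m'$. We omit these terms from now on.

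If $v$ is good, then $\|v-P_tv\|_Y\le Cht^{1/8}|Z|$. So for $t\le h^{-100}$, the quantities $G_0$ and $Z^{-2}$ vary by bounded factors on the segment from $v$ to $P_tv$.

\emph{Step 1: a relation between $\xi$ and $m$.} Let $\chi_0(x,v)=\varpi(x)^2G_0(v)Z^{-2}$. Call $\chi(x,v)$ \emph{admissible} if, with $v$-derivatives measured in $Y$,
\[
\|\nabla_x^iD^j\chi\|\le C_i\tau^{-i}(h+\|v/Z\|_Y)^C|Z|^{-j}\chi_0\qquad(i\ge0,\ j\le2).
\]
Put
\[
\xi_t(\chi)=g_t\,m\Big(\int\chi(x,v)(P_tv)(x)^2\dd x\Big),\qquad J_t=\int_0^t\frac{e^{-Bs}}{8\pi s}(1-P_{s/2})\dd s,
\]
where $J_t$ acts on the variable $x$. Since $\int_0^1s^{-1}\min(1,s\tau^{-2})\dd s\le CM$, the operator $J_t$ preserves admissibility. Let $\mathsf a=m(G_0)$, $\mathsf b=\xi(\chi_0)$ and $\mathsf b_t=\xi_t(\chi_0)$. We claim that for admissible $\chi$ and $\tau\le t\le h^{-800}$,
\begin{equation}\label{bc}
\big|\xi_t(\chi)-\xi\big((1+g_tJ_t)\chi\big)\big|\le h^Ct^{1/64}(\mathsf a+\mathsf b+\mathsf b_t).
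\end{equation}

Note that $g_t\le1$. By Step 0 we may replace $\chi(x,v)$ by $\chi(x,P_{t'}v)$ with $t'=t^{1/8}$, within the stated error. After this replacement define
\[
\mathsf k(x,y;v)=\int_0^te^{-Bs}(\nu*p_{2s})(x-y)\,(P_{s/2}\chi)\big(\tfrac{x+y}2,v\big)\dd s,\qquad\Omega(v)=\iint\mathsf k\;v(x)v(y).
\]
The Leibniz rule gives
\begin{multline*}
\cL\Omega=\iint(H_2\mathsf k)\,v(x)v(y)+\iint(\cL\mathsf k)\,v(x)v(y)\\
+2\iiint U(x-x')v(x)v(x')\,D\mathsf k(x,y;v)(x')\,v(y).
\end{multline*}
By \eqref{heat}, on good fields,
\[
|D\chi(x,v)(x')|\le h^C\frac{\varpi(x')}{|Z|}\chi_0,\qquad
|\cL\chi|\le h^C\chi_0\Big(\frac1{t'}+\frac1{Z^2}\iint U(y-y')\varpi(y)^2v(y)v(y')\Big).
\]
The first bound in \eqref{heat} also gives
\[
\int_0^t\!\!\int(\nu*p_{2s})(x-y)\,\varpi\big(\tfrac{x+y}2\big)^2v(y)\dd y\dd s\le Ct^{1/4}\varpi(x)N.
\]
Hence the last two terms of $\cL\Omega$ have $m$-integral at most $h^Ct^{1/8}(\mathsf a+\mathsf b)$ in absolute value. The same holds for $(\lambda+B)|\Omega|$.

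For the first term, \eqref{two} gives
\[
(H_2-B)\mathsf k=e^{-Bt}(\nu*p_{2t})\,P_{t/2}\chi-U\int_0^\infty e^{-Bs}(\nu*p_{2s})\,(1-1_{s\le t}P_{s/2})\chi\dd s.
\]
On the support of $U$ we have $|\nu*p_{2s}-\frac1{8\pi s}|\le Cs^{-1}\min(1,\e^2/s)$. So the last integral is $(g_t^{-1}+J_t)\chi+O(\e\tau^{-C})\chi_0$. In the other term, $\nu*p_{2t}$ may be replaced by $p_{2t}$ and $e^{-Bt}$ by $1$, at a total cost $(\e\tau^{-C}+h^Ct^{1/4})\mathsf a$. Finally,
\[
p_{2t}(x-y)\,p_{t/2}\big(\tfrac{x+y}2-x'\big)=p_t(x-x')\,p_t(y-x').
\]
Applying \eqref{ito} to $g_t\Omega$ now gives \eqref{bc}.

\emph{Step 2: comparing the masses.} Take $\chi=\chi_0$, for which $|J_t\chi_0|\le Ct\chi_0$. For an absolute constant $C_1$ and $\tau\le t\le h^{-C_1}$, \eqref{bc} gives $|\mathsf b-\mathsf b_t|\le\frac14(\mathsf a+\mathsf b+\mathsf b_t)$. At $t=h^{-C_1}$, \eqref{heat} gives $\mathsf b_t\le h^{C_1+2}\mathsf a$. Therefore $\mathsf b+\mathsf b_t\le Ch^{C_1+2}\mathsf a$ for all such $t$. Since $\mathsf a\le C\bar m(G_0)$, the case $t=\tau$ proves \eqref{diss}.

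\emph{Step 3: removing $J_\tau$.} Let $t=\sqrt\tau$. The operator $-J_t$ generates a Markov convolution semigroup, and $(1+g_tJ_t)\varpi^2\ge\frac12\varpi^2$. So $\chi'=(1+g_tJ_t)^{-1}\chi$ is admissible whenever $\chi$ is. By \eqref{bc} and Step 2,
\[
\xi(J_\tau\chi)=\xi_t(J_\tau\chi')+O(\tau^c\mathsf a).
\]
Move $J_\tau$ onto $(P_tv)^2$. By \eqref{heat},
\[
\int\varpi^2\big|J_\tau[(P_tv)^2]\big|\le C\tau\int\varpi^2\big|\Delta[(P_tv)^2]\big|\le C\tau t^{-7/4}N^2=C\tau^{1/8}N^2.
\]
Thus $\xi(J_\tau\chi)=O(\tau^c\mathsf a)$, and \eqref{bc} at time $\tau$ becomes $\xi(\chi)=\xi_\tau(\chi)+O(\tau^c\mathsf a)$. By Step 0, the same holds for $\chi(x,P_\tau v)$.

\emph{Step 4: conclusion.} For $G=G_0f$, the function $\chi=\frac12D^2G(v)[p^x_\tau,p^x_\tau]$ is admissible. Apply \eqref{ito} to $G\circ P_\tau$. Its second-order term is $\xi(\chi(\cdot,P_\tau v))+O(\e\tau^{-C}\mathsf b)$, so Step 3 gives \eqref{effeq}.
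\end{proof}

We next write $\cL_\tau$ in the coordinate $\eta$. Put $\hat v=u+\delta\eta$, $\alpha=(h-1)g_\tau$ and $n_x=p_\tau^x-\la u,p^x_\tau\ra\hat v$. For $G=|Z|^hf(\eta)$, the chain rule gives
\begin{equation}\label{gen}
\frac{\cL_\tau G}{|Z|^h}\approx h\Big(\la\Delta u,\hat v\ra+\frac\alpha2\int u^2\hat v^2\Big)f+\sqrt h\,Df\big[b-\la u,b\ra\hat v\big]+\frac{hg_\tau}2\int\hat v^2D^2f[n_x,n_x]\dd x,
\end{equation}
where
\[
b=b^0+\delta b^1,\qquad b^0=\Delta u+\alpha u^3,\qquad b^1=\Delta\eta+\alpha P_\tau(2u^2\eta+\delta u\eta^2).
\]
The exact formula has $(P_\tau u)^2$ in the first integral and $b=\Delta\hat v+\alpha P_\tau(\hat v^2P_\tau u)$. Since $|P_\tau u-u|\le C\tau\varpi$, \eqref{ae} shows that the difference is $O(h^C\tau^{1/4})G_0$ for the functionals in Proposition \ref{eff}. It is absorbed in \eqref{effeq}, so we use \eqref{gen} as an identity.

The next lemma gives the sub-Gaussian bounds on $\eta$.

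\begin{lemma}\label{gauss}
\emph{(a)} For a unit vector $w\perp u$ and $s\ge0$,
\[
\bar m\big(|Z|^h;|\la w,\eta\ra|\ge s\big)\le2e^{A^2}(1+s^2/h)^{-h/2}.
\]
If $\hat u$ and $\hat w$ are supported in the unit ball, $e^{A^2}$ may be replaced by $F_1(m)$.

\emph{(b)} If $0\le\sT\le1-c$ on $u^\perp$ and $\la\eta,\sT\eta\ra\le s\|\eta\|_Y^2$, then
\[
\bar m\Big(|Z|^h\exp\tfrac12\big(\la\eta,\sT\eta\ra\wedge\sqrt h\big)\Big)\le e^{2A^2+CsM}.
\]
\end{lemma}

\begin{proof}
For (a), apply \eqref{semi}, or the definition of $F_1$, to $u\pm s\delta w$, and use Markov's inequality.

For (b), let $\phi$ be Gaussian with covariance $\Sigma=P_{\tau/2}(u\otimes u+\sT)P_{\tau/2}$. The top eigenvalue of $\Sigma$ is at most $1$, and the others are at most $1-c$. Also $\tr\Sigma\le1+CsM$, by the last bound in \eqref{heat}. With $Z$ and $\eta$ evaluated at $P_\tau v$,
\[
\E_\phi|\la\phi,P_{\tau/2}v\ra|^h\ge(h/e)^{h/2}|Z|^h\big(1+\la\eta,\sT\eta\ra/h\big)^{h/2}.
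\]
On the other hand, with $\varrho=1-1/h$,
\[
\E\|\phi\|^h\le\Big(\frac h{e\varrho}\Big)^{h/2}\E e^{\varrho\|\phi\|^2/2}\le C(h/e)^{h/2}\sqrt h\,e^{C\tr\Sigma}.
\]
Now use \eqref{semi}, together with $(1+x/h)^{h/2}\ge ce^{x/2}$ for $0\le x\le\sqrt h$.
\end{proof}

\section{Emergence of the soliton}\label{sec:sol}

\begin{proposition}\label{sol}
There is a function $\omega=\omega(h)=h^{o(1)}$, with $\omega\ge A^3$, such that the following holds for $m$ as in Proposition \ref{key}. First, $m(\la1,v\ra^h)\ge e^{-Ch^2}$. Second, after multiplying $m$ and $m'$ by a constant, there is a frame $(r_0,a_0)$ in which
\[
\lambda\le\omega,\qquad|8\pi/g_\tau-\kappa h|\le\omega,\qquad\sn(Q/\sqrt{a_*})^h\ge e^{-\omega},
\]
and \eqref{norm} holds in every frame with $r_0/2\le r\le2r_0$.
\end{proposition}

\begin{proof}
\emph{Step 1: the maximizer.} Let $R_0=\sqrt\lambda/A$ and $\cS_0=\sup_{R\ge R_0}R^{-A}F_R(m)$. Then $\cS_0\le\cS(m)\le R_0^A\cS_0$. Choose $R_*\ge R_0$ and a unit vector $u$ that attain $\cS_0$ up to a factor $2$. By Lemma \ref{crude}, $R_*$ is bounded independently of $\e$. Since $\|u\|_\infty\le CR_*$,
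\begin{equation}\label{mass}
1\le\cS(m)\le2(CR_*)^h\,m(\la1,v\ra^h).
\end{equation}
Divide $m$ and $m'$ by $R_*^A\cS_0$ and pass to the frame $r=1/R_*$. Then $\hat u$ is supported in the unit ball, and
\begin{equation}\label{max}
\sn(u)^h\ge\tfrac12,\qquad\lambda\le A^2,\qquad F_R(m)\le R^A\quad\text{for }R\ge\sqrt\lambda/A.
\end{equation}
The ratio $B/\lambda\le h^Ce^{-\kappa h}$ does not depend on the frame. Hence \eqref{norm} holds. Also $8\pi/g_\tau\ge\kappa h$ by \eqref{two}, so $\alpha\le a_*$. Put
\[
k=\|\nabla u\|\le1,\qquad\cE=k^2-\frac\alpha2\int u^4\ge0,\qquad\mathsf r=\Pi b^0,
\]
and let $q$ be given by (Q1). Below, subscripts such as $>1$ denote sharp frequency cutoffs.

Bernstein's inequality gives $\|u\|_\infty^2\le C\|u\|_{L^4}^2\le Ck$, and the same bound holds for $u_{\le1/3}$. Since $\Delta q-k^2q+a_*q^3=0$,
\[
b^0-k^2u=(\Delta-k^2)(u-q)+a_*(u^3-q^3)-(a_*-\alpha)u^3.
\]
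The left side has frequencies at most $3$, and $\mathsf r_{>1}=\alpha(u^3-u_{\le1/3}^3)_{>1}$. Therefore (Q1) gives, for every $n$,
\begin{equation}\label{res}
\|\mathsf r\|\le C\sqrt\cE,\qquad\|\mathsf r_{>1}\|\le Ck\|u_{>1/3}\|,\qquad\|u_{>1/3}\|\le C\sqrt\cE+C_nk^n.
\end{equation}

\emph{Step 2: an energy inequality.} Take $\varpi^2=C(1+|\cdot|^2)^{-2}*u^2$. As $u$ is band-limited, this weight satisfies the assumptions of Section \ref{sec:eff}, with $|u|\le\varpi$ and $\varpi^2\le Ck$. Let $t_1=\min(1,A^{-4}/k)$ and
\[
\Gamma(\eta)=\tfrac12\la\eta,\sT\eta\ra:=a_*\int_0^{t_1}\|\varpi P_s\eta\|^2\dd s.
\]
Then $\|\sT\|\le CA^{-4}$ and $t_1\|\varpi P_{t_1}\eta\|^2\le C\Gamma$. The energy estimate for the heat equation gives $\Gamma\le C\|\eta\|_Y^2$. Also $\bar m(G_0)\ge\frac13$, by \eqref{semi} and \eqref{max}.

Apply Lemma \ref{gauss}(b) to $cA^4\Pi\sT\Pi$. Then apply Lemma \ref{gauss}(a) in the directions $\Pi\Delta u$, $\mathsf r_{\le1}$ and $\mathsf r_{>1}$. We find that, outside a set of $G_0\bar m$-measure $\tau^2$,
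\begin{equation}\label{typ}
\Gamma\le CM,\qquad|\la\Delta u,\eta\ra|\le2A,\qquad|\la\mathsf r,\eta\ra|\le C\sqrt M\|\mathsf r\|+2A\|\mathsf r_{>1}\|.
\end{equation}
The exceptional set is negligible, because $|\cL_\tau G_0|\le\tau^{-1}G_0$ by \eqref{ae}.

On the set \eqref{typ} we bound the three terms of \eqref{gen}, divided by $e^\Gamma$. Write $\mathsf w=\|\varpi\eta\|$. The Cauchy--Schwarz inequality for the form $\sT$ gives
\[
\|\sT\eta\|+|\la\sT\eta,\hat v\ra|\le A^{-1},\qquad|P_\tau\sT\eta|\le CM\varpi,\qquad\la n_x,\sT n_x\ra\le CM\varpi(x)^2.
\]
The first term is at most $-h\cE+\sqrt h\la\mathsf r,\eta\ra+\frac{a_*}2\mathsf w^2$. The second is
\[
\big\la\sT\eta,\ \sqrt h\,\mathsf r-\la u,b^0\ra\eta+b^1-\la u,b^1\ra\hat v\big\ra.
\]
Here $\la\sT\eta,\Delta\eta\ra=a_*(\|\varpi P_{t_1}\eta\|^2-\mathsf w^2)$ and $|\la u,b^1\ra|\le C(A+\mathsf w+\delta\mathsf w^2)$. So the second term is at most
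\[
\sqrt h\|\mathsf r\|+CM/t_1+C\mathsf w-(a_*-C\delta M)\mathsf w^2.
\]
The third term is at most $CM^2\int\varpi^2\hat v^2\le CM^2(k+\delta^2\mathsf w^2)$, and $M^2k\le M/t_1$. The terms containing $\mathsf w$ add up to at most $C$. Thus \eqref{effeq} with $f=1$, together with \eqref{res}, gives
\begin{equation}\label{energy}
\lambda+h\cE\le C\sqrt{hM\cE}+2A\sqrt h\,\|\mathsf r_{>1}\|+CM/t_1.
\end{equation}
In particular $h\cE\le CA^5$.

\emph{Step 3: the gradient is not small.} For a unit vector $u'$, the triangle inequality gives
\begin{equation}\label{cvx}
\sn(u')\ge2\sn(u)-\sn(2u-u'),\qquad\text{while}\quad\|2u-u'\|\le1+\|u-u'\|^2.
\end{equation}
Suppose that $k\le h^{-\epsilon}$ for a fixed $\epsilon>0$. For large $h$ we have $t_1=1$, and \eqref{res} and \eqref{energy} give $\lambda+h\cE\le CM$. Hence $u'=u_{\le1/3}/\|u_{\le1/3}\|$ satisfies $\|u-u'\|^2\le CM/h$. By \eqref{cvx} and $F_1(m)\le1$, we get $F_{1/3}(m)\ge e^{-CM}$. But $\sqrt\lambda/A\le\frac13$, so \eqref{max} gives $F_{1/3}(m)\le3^{-A}$. This is impossible, because $A/M\to\infty$. Therefore $k\ge h^{-o(1)}$.

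\emph{Step 4: conclusion.} We now have $\cE/k^2\le h^{-1+o(1)}$ and $\int u^4\ge ck^2$. So $\|u-q\|^2$ and $a_*-\alpha$ are both at most $h^{-1+o(1)}$. The first bound, with \eqref{semi} and \eqref{cvx}, gives
\[
\sn(q)\ge2^{1-1/h}-e^{A^2/h}(1+\|u-q\|^2)-C\tau\ge1-h^{-1+o(1)}.
\]
The second gives $|8\pi/g_\tau-\kappa h|\le h^{o(1)}$. By \eqref{two} this implies $R_*\le e^{Ch}$, so \eqref{mass} proves the first assertion. For the second assertion, take $r_0=1/(kR_*)$ and centre the frame at $q$.
\end{proof}

\section{Expansion around the soliton}\label{sec:exp}

From now on $u=Q/\sqrt{a_*}$ and $\varpi=(1+|x|^2)^{-1}$. We write $\|f\|_{s,n}=\|(1+|x|^2)^{-n/2}f\|_{H^s}$.

\subsection{Gaussian fluctuations}
On $u^\perp$ let $L=-\Delta+1-Q^2$ and $\sK=\Pi Q^2\Pi$. Let $\mathcal T_0=1+x\cdot\nabla$, $\mathcal T_1=\partial_{x_1}$ and $\mathcal T_2=\partial_{x_2}$. Put $z_i=\mathcal T_iu$ and $\sm_i=\la z_i,L^{-1}z_i\ra$. Since $(-\Delta+1-Q^2)(|x|^2u)=-4z_0$,
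\[
\sm_0=\tfrac14\||x|u\|^2.
\]
The next lemma is a form of Bogoliubov's diagonalization. It is proved in the Appendix.

\begin{lemma}\label{ric}
There is a compact operator $0\le\Theta\le1$ on $u^\perp$ with the following properties.

\emph{(a)} $\ker(1-\Theta)=\operatorname{span}(z_i)$, $\la\eta,\Theta\eta\ra\le C_n\|\eta\|^2_{-1,n}$ for all $n$, and on $H^1$,
\[
L\Theta+\Theta L=(1+\Theta)\sK(1+\Theta).
\]

\emph{(b)} With $\cA=-L+\sK(1+\Theta)$ and $z_i^*=(2\sm_i)^{-1}(1+\Theta)L^{-1}z_i$,
\[
\cA^*z_i^*=0,\qquad\la z_i^*,z_j\ra=1_{i=j},\qquad\la z_i^*,\sK z_j^*\ra=1_{i=j}/(2\sm_i).
\]

\emph{(c)} Let $\cA'\eta=\cA\eta-\sum_i\la z_i^*,\eta\ra\big(\sK z_i^*+z_i-\frac{z_i}{2\sm_i}\big)$. Then for all $n\in\R$,
\begin{equation}\label{decay}
\sup_{t\ge0}e^{ct}\|e^{t\cA'}\eta\|_{-1,n}^2+\int_0^\infty e^{ct}\|e^{t\cA'}\eta\|_{0,n}^2\dd t\le C_n\|\eta\|^2_{-1,n}.
\end{equation}
\end{lemma}

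Write $\eta_i=\la z_i^*,\eta\ra$ and $\partial_if=Df[z_i]$. We take
\[
\Gamma(\eta)=\tfrac12\la\eta,\Theta\eta\ra-\tfrac12\sum_i\eta_i^2,\qquad
\mathsf e(M)=\tfrac12\int Q(x)^2\la\Pi p_\tau^x,\Theta\Pi p_\tau^x\ra\dd x=O(M).
\]
The operator of $2\Gamma$ is compact, is at most $1$, and does not have the eigenvalue $1$. It is therefore at most $1-c$. Apply Lemma \ref{gauss}(b) to its positive part plus a small multiple of $\|\cdot\|_Y^2$. In every frame satisfying \eqref{norm} this gives
\begin{equation}\label{conc}
\bar m(G_0)\le e^{\omega},\qquad\bar m(G_0;\|\eta\|_Y\ge\omega)\le e^{-c\omega^2}.
\end{equation}
On $\{\|\eta\|_Y<\omega\}$ the cutoff $\vartheta$ is inactive.

Label the scale of a frame by
\[
\sigma=\log B+\gamma+\kappa(h-1)+\kappa\mathsf e(M)-M=2\log r+\text{const}.
\]
Let $\sigma_0$ correspond to $r_0$, so that $|\sigma_0|\le C\omega$, and let $I=[\sigma_0-1,\sigma_0+1]$. For $\sigma\in I$,
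\begin{equation}\label{run}
8\pi/g_\tau=\kappa(h-1)+\kappa\mathsf e(M)-\sigma+O(\tau),\qquad\lambda=\mu e^\sigma\le C\omega,
\end{equation}
where $\mu>0$ is a constant. Our task is to determine $\mu$. Put $V(\sigma)=\sigma/\kappa-\mu e^\sigma$.

\subsection{Reduction to the scale}
Let $\cP$ be the class of polynomials in $\eta$ given by multilinear forms that are bounded in $\|\cdot\|_{-1,n}$ for every $n$. They may depend on $M$, with norms at most $C_nM^C$. Define $\cP'$ in the same way, except that up to two arguments of each form may be measured in $\|\cdot\|_{0,n}$. A functional $G=|Z|^he^\Gamma f$ will be represented by $f$, so all operators below are conjugated by $|Z|^he^\Gamma$.

Expand \eqref{gen} in powers of $\delta$, using \eqref{run}. The terms of order $\delta^{-2}$ and $\delta^{-1}$ vanish, because $\Delta u+a_*u^3=u$ and $\frac{a_*}2\int u^4=\|\nabla u\|^2=1$. In the terms of order $\delta^0$ that involve first derivatives, we replace $P_\tau$ by the identity. By \eqref{ae} this costs $O(h^C\tau^{1/8})G_0$. Before conjugation by $e^\Gamma$, the order $\delta^0$ is then
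\[
\Big(\frac\sigma\kappa-\mathsf e(M)+\tfrac12\la\eta,\sK\eta\ra\Big)f+Df[(\sK-L)\eta]+\mathcal Cf,\qquad\mathcal Cf:=\tfrac12\int Q^2D^2f[\Pi p_\tau^x,\Pi p_\tau^x]\dd x.
\]
After conjugation, by Lemma \ref{ric}(a) and (b), it is
\begin{equation}\label{zero}
\frac\sigma\kappa f+Df\Big[\cA\eta-\sum_i\eta_i\sK z_i^*\Big]+\sum_i\frac{\eta_i^2-1}{4\sm_i}f+\mathcal Cf.
\end{equation}

Dilations and translations act by $\mathsf R_iG=\delta\,DG[\mathcal T_iv]$. Before conjugation by $e^\Gamma$ this is
\[
-\la z_i,\eta\ra f+Df\big[z_i+\delta\mathcal T_i\eta+\delta\la z_i,\eta\ra\hat v\big].
\]
After conjugation, its leading term is $\partial_i-\eta_i$. Let $\mathsf d_0=2\delta\partial_\sigma$ and $\mathsf d_1=\mathsf d_2=0$, and define
\[
\sL=\cL_\tau-\mu e^\sigma+\sum_i(\mathsf R_i+\mathsf d_i)\Big(\partial_i-\frac{\partial_i-\eta_i-\mathsf d_i}{4\sm_i}\Big)\sim\sum_{j\ge0}\delta^j\sL_j.
\]
The added terms will be negligible after averaging over frames. Their purpose is to remove the zero modes. Indeed, by \eqref{zero},
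\[
\sL_0=V+\cO,\qquad\cO f=Df[\cA'\eta]+\mathcal Cf+\sum_i\Big(1-\frac1{4\sm_i}\Big)\partial_i^2f.
\]

For $j\ge1$, $\sL_j$ is a differential operator in $\sigma$ with coefficients polynomial in $\sigma$. It has parity $(-1)^j$ under $\eta\mapsto-\eta$. In $\sL_1$ the only term containing $\partial_\sigma$ is $2\partial_0\partial_\sigma$. The only term of $\sL$ containing $\partial_\sigma^2$ is $\delta^2\sm_0^{-1}\partial_\sigma^2$. The coefficients of $\sL_j$ map $\cP$ to $\cP'$. To see this, note that $Df[\Delta\eta]$ occurs only at order $\delta^0$, and that
\[
\|p_\tau^x\|_{-1,n}\le C_n\sqrt M(1+|x|)^{-n},\qquad\|\mathcal T_i\eta\|_{-1,n+1}\le C_n\|\eta\|_{0,n}.
\]

\begin{lemma}\label{inter}
There are formal series $\cI=1+\sum_{j\ge1}\delta^j\cI_j$ and $\cH=V+\sum_{j\ge1}\delta^j\cH_j$ with $\sL\cI=\cI\cH$. Here $\cI_j$ and $\cH_j$ are differential operators in $\sigma$ of order at most $j$, with coefficients polynomial in $\sigma$ and $\mu e^\sigma$. These polynomials have coefficients in $\cP$ for $\cI_j$, and scalar coefficients of size $O(M^{C_j})$ for $\cH_j$. Moreover $\cH_j=0$ for odd $j$, and the second-order part of $\cH_2$ is $\sm_0^{-1}\partial_\sigma^2$.
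\end{lemma}

\begin{proof}
Let $f\in\cP'$ be homogeneous of positive degree. By \eqref{decay},
\[
f_1(\eta):=-\int_0^\infty f(e^{t\cA'}\eta)\dd t
\]
belongs to $\cP$, and $Df_1[\cA'\eta]=f$. The rest of $\cO$ preserves $\cP$ and lowers the degree by two. By induction on the degree, every $f\in\cP'$ equals a constant plus $\cO f_1$, for some $f_1\in\cP$. This construction respects parity.

At order $j$ we must solve
\[
\cO\cI_j+[V,\cI_j]-\cH_j=\sum_{i=1}^{j-1}\cI_i\cH_{j-i}-\sum_{i=1}^j\sL_i\cI_{j-i}.
\]
The right side has order at most $j$ and coefficients in $\cP'$. Commutation with $V$ lowers the order. So the first paragraph solves the equation by downward induction on the order in $\partial_\sigma$. Parity gives $\cH_j=0$ for odd $j$. Since $\partial_01=0$, the operator $\cI_1$ has order zero. The second-order part of $\cH_2$ therefore comes from $\sL_2$ alone.
\end{proof}

In the frame $(r_0,a_0)$, let $\rho$ be the probability density proportional to $e^{-\iota|a|}$. Write $\bar m_{\sigma,a}$ for $\bar m$ in the frame with scale $\sigma$ and centre $a$, and set
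\[
\av f=\int_I\!\int\rho(a)\,\bar m_{\sigma,a}\big(G_0f(\sigma,\cdot)\big)\dd a\dd\sigma,\qquad
\mathsf c(\sigma)=\int\rho(a)\,\bar m_{\sigma,a}(G_0)\dd a+e^{-\omega^{3/2}}.
\]
We have
\begin{equation}\label{cb}
\mathsf c\le2e^\omega\ \text{ on }I,\qquad\mathsf c(\sigma)\ge e^{-C\omega}\ \text{ for }|\sigma-\sigma_0|\le1/h.
\end{equation}
The upper bound is \eqref{conc}. For the lower bound, Proposition \ref{sol} and \eqref{semi} give $\bar m_{\sigma,a}(|Z|^h)\ge ce^{-\omega}$ when $|a|\le1/h$. By Lemma \ref{gauss}(a), half of this mass lies on $\{\sum\eta_i^2\le C\omega\}$, where $\Gamma\ge-C\omega$.

For $\psi\in C_c^\infty(I)$ put $[\psi]_j=\sum_{k\le j}\int|\psi^{(k)}|\,\mathsf c\dd\sigma$. We claim that for $f\in\cP$,
\begin{equation}\label{null}
|\av{\sL(\psi f)}|\le\iota^c[\psi]_2.
\end{equation}
For the part $\cL_\tau-\mu e^\sigma$, this follows from \eqref{effeq} and \eqref{conc}. For the other terms, differentiate $G(P_\tau v)$ with respect to the frame. The derivative in $\log r$ is $DG[(\mathcal T_0+2\tau\Delta)P_\tau v]$, and the derivatives in the centre are $r^{-1}DG[\mathcal T_iP_\tau v]$. The term $2\tau\Delta$ contributes $O(h^C\tau^{1/8})G_0$, by \eqref{ae}. Fields that are not good are negligible, as in Step 0 of Proposition \ref{eff}. Now integrate by parts in $\sigma$ and $a$, using $|\nabla\rho|\le\iota\rho$. This shows that each term beginning with $\mathsf R_i+\mathsf d_i$ satisfies the bound in \eqref{null}.

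Truncate $\cI$ and $\cH$ at a large order $n=n(K)$. By \eqref{conc}, a polynomial in $\cP$ has average at most $\omega^C\mathsf c(\sigma)$ at scale $\sigma$. By \eqref{diss}, a polynomial in $\cP'$ has average at most $\omega^Ch^{C_*+1}\mathsf c(\sigma)$. Apply \eqref{null} to $\cI\psi$ and use Lemma \ref{inter}. We obtain
\begin{equation}\label{ode}
\Big|\int\mathsf c\,\cH\psi\dd\sigma\Big|\le\omega^C\sum_{j=1}^n\delta^j[\cH\psi]_j+h^{C_*+2}\sum_{j=n+1}^{2n+2}\delta^j[\psi]_j+e^{-\omega^{3/2}}\|\cH\psi\|_{L^1}.
\end{equation}
The constant $C_*$ does not depend on $n$.

\subsection{The one-dimensional problem}
Inequality \eqref{ode} says that $\mathsf c$ nearly solves $\cH^*\mathsf c=0$. Its positivity will select the ground state.

\begin{proof}[Proof of Proposition \ref{key}]
The mass bound is part of Proposition \ref{sol}. For the rate, we argue along an arbitrary sequence $h\to\infty$, with arbitrary admissible $M$, $\e$ and $m$, and pass to subsequences freely.

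\emph{Step 1: blow-up.} On $I$ define
\[
\beta=\delta^{-1/2}+|V'/\delta^2|^{1/3}+\min\big(|V|^{1/2}/\delta,\ \delta^{-4/5}\big)\le C\delta^{-4/5}.
\]
We have $V''=V'-1/\kappa=-\mu e^\sigma$. Hence $|V'|\le\delta^2\beta^3$ and $|V''|\le C\delta^2\beta^4$. Taylor's formula then gives $\beta(\sigma+s/\beta(\sigma))\le C(1+|s|)\beta(\sigma)$ within $I$.

Let $\sigma_1$ maximize
\[
e^{-\omega^2|\sigma-\sigma_0|}\int_{|\sigma'-\sigma|\le1/\beta(\sigma)}\mathsf c(\sigma')\dd\sigma'\qquad\text{over }|\sigma-\sigma_0|\le\tfrac12.
\]
By \eqref{cb}, $\sigma_1-\sigma_0\to0$, and the integral at $\sigma_1$ is at least $e^{-C\omega}$. Put $\beta_1=\beta(\sigma_1)$ and $\sigma=\sigma_1+s/\beta_1$. Let $\pi_h$ be the image of $\mathsf c\dd\sigma$ in the variable $s$, normalized so that $\pi_h[-1,1]=1$. The interval $[s,s+1]$ is covered by $C(1+|s|)$ of the intervals in the maximization. Therefore
\[
\pi_h[s,s+1]\le C(1+|s|)\qquad\text{for }|s|\le\log^2h.
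\]
So $\pi_h$ converges vaguely to a non-zero measure $\pi_\infty$ of polynomial growth.

Let $\tilde V(s)=V(\sigma)/(\delta\beta_1)^2$. Its first two derivatives are locally bounded, and the higher ones tend to zero. For a fixed test function $\psi(s)$, \eqref{ode} and $\delta\beta_1\le C\delta^{1/5}$ give
\[
\int(\sm_0^{-1}\psi''+\tilde V\psi)\dd\pi_h=o(1)\,(1+|\tilde V(0)|).
\]
If $|\tilde V(0)|\to\infty$, this would force $\pi_\infty=0$. So $\tilde V$ converges to a concave polynomial $V_\infty$ of degree at most two. This polynomial is not zero. Indeed, if $\tilde V(0)$ and $\tilde V'(0)$ tend to zero, then $\beta_1\sim\delta^{-1/2}$ and $\tilde V''(0)\to-1/\kappa$.

Thus $\pi_\infty$ has a positive density of polynomial growth that solves $\sm_0^{-1}\pi_\infty''+V_\infty\pi_\infty=0$. If $V_\infty$ is a negative constant, all non-zero solutions grow exponentially. If it is a positive constant or has degree one, all of them change sign. Hence $V_\infty$ is quadratic, and $\pi_\infty$ is the ground state of a harmonic oscillator.

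Since $V_\infty''\ne0$, we have $\delta^2\beta_1^4\le C|V''(\sigma_1)|\le C+C\delta^2\beta_1^3$, so $\beta_1\le C\delta^{-1/2}$. It follows that $V(\sigma_1)=O(\delta)$, that $V'(\sigma_1)=O(\sqrt\delta)$, and that $\sigma_1-1=\kappa(V-V')(\sigma_1)=O(\sqrt\delta)$. We may therefore change to the variables
\[
\sigma=1+\sqrt\delta\,s,\qquad e\kappa\mu=1-\kappa\delta E.
\]
In these variables $V/\delta=E-s^2/(2\kappa)+o(1)$. Therefore $E\to E_0:=(2\kappa\sm_0)^{-1/2}$.

\emph{Step 2: all orders.} By Lemma \ref{inter}, $\delta^{-1}\cH$ has an expansion in powers of $\sqrt\delta$ with leading term
\[
\sm_0^{-1}\partial_s^2+E-s^2/(2\kappa).
\]
Its coefficients are differential operators, polynomial in $s$ and $E$, of size $O(M^C)$. The expansion is invariant under $(\sqrt\delta,s)\mapsto(-\sqrt\delta,-s)$.

At $E=E_0$ the leading term has a simple kernel, spanned by a Gaussian $\psi_0$. It is invertible on the span of the other Hermite functions. The Rayleigh--Schr\"odinger recursion therefore produces a number
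\[
E_*=E_0+\sum_{j=1}^{K+1}E_j(M)\delta^j,\qquad E_j(M)=O(M^{C_j}),
\]
and a function $\psi_*\to\psi_0$, equal to $\psi_0$ times a polynomial. Cut off $\psi_*$ smoothly at $|s|=\log h$. Then $\delta^{-1}\cH\psi_*=O(\delta^{K+1})$ in Schwartz space when $E=E_*$. Since $\cH$ is polynomial in $E$, at the true value of $E$ we have
\[
\delta^{-1}\cH\psi_*=(E-E_*)(\psi_0+o(1))+O(\delta^{K+1}).
\]
Insert this in \eqref{ode} with $n$ large. As $\int\psi_0\dd\pi_\infty>0$, we get $E-E_*=O(\delta^{K+1})$.

Finally, $\lambda/B$ does not depend on the frame. By \eqref{run} and (F2), the rate in the original frame satisfies, up to an error that vanishes with $\e$,
\[
\log\lambda=\kappa h+\theta+d_0(M)+\log(1-\kappa\delta E),\qquad d_0(M):=\kappa\mathsf e(M)-M-\kappa-1-\log\kappa.
\]
Expanding the logarithm proves the proposition, with $d_1=-\kappa E_0=-4\sqrt\pi/\||x|Q\|$.
\end{proof}

\section{From growth rates to moments}\label{sec:mom}

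Fix $T\ge e^{-\kappa h+\sqrt h}$. Choose $C$ so that every rate in Proposition \ref{key} lies strictly between
\[
\lambda_\pm=\exp\Big(\kappa h+\theta+\sum_{j\le K}d_j(M)\delta^j\pm C\delta^{K+1/2}\Big).
\]
A \emph{schedule} is a non-decreasing Lipschitz function $\lambda:[0,\infty)\to[\lambda_0/2,2\lambda_1]$ with $(\log\lambda)'\le h^3/(\iota T)$ and $\lambda(2T)=2\lambda_1$. Write $\Lambda(t)=\int_0^t\lambda$.

\begin{lemma}\label{sched}
Suppose that $\Sigma:=\sup_t\mathsf s(t)e^{-\Lambda(t)}\ge e^{h^5}$. Then there is $t_*$ with
\[
\lambda(t_*)\in(\lambda_-,\lambda_+),\qquad\log\mathsf f(t_*+\iota T)\ge\Lambda(t_*)-3h^5/\iota.
\]
\end{lemma}

We first use the lemma to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{crude} at time $\iota T$, the hypothesis of Lemma \ref{sched} holds for any schedule with $\lambda\le\frac34\lambda_0$ on $[0,\iota T]$. A schedule equal to $\frac34\lambda_0$ on this interval shows that $\lambda_+>\frac34\lambda_0$. Hence $\lambda_0/2<\lambda_-<\lambda_+<2\lambda_1$.

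For the upper bound, take a schedule equal to $\lambda_+$ on $[0,T]$. The conclusion of Lemma \ref{sched} is then impossible, so $\mathsf s(T)\le e^{\lambda_+T+h^5}$. Lemma \ref{crude} gives $\log\mathsf f(T)\le(1+\iota)\lambda_+T$.

For the lower bound, take a schedule equal to $\lambda_0/2$ on $[0,\iota T]$, to $\lambda_-$ on $[2\iota T,T-2\iota T]$, and to $2\lambda_1$ from time $T-\iota T$ on. Then $t_*\in[T-2\iota T,T-\iota T]$. As $\mathsf f$ is non-decreasing, $\log\mathsf f(T)\ge(1-5\iota)\lambda_-T$.

Now let $\e\to0$. Lemma \ref{crude} at order $2h$ gives uniform integrability, so (F1) yields
\begin{equation}\label{withM}
\log\log\E[X_T^h]-\log T-\kappa h-\theta=\sum_{j\le K}d_j(M)\delta^j+O(\delta^{K+1/2}).
\end{equation}

The left side does not depend on $M$, and this forces the $d_j(M)$ to converge. Let $M_n=n^{5/2}$ and $M\in[M_n,M_{n+1}]$. For large $n$, both $M$ and $M_n$ satisfy \eqref{par} for every $h\in[e^n,e^{n+1}]$. So the polynomial $\sum_{j\le K}(d_j(M)-d_j(M_n))\delta^j$ is $O(e^{-n(K+1/2)/2})$ for $e^{-(n+1)/2}\le\delta\le e^{-n/2}$. All norms on polynomials of degree at most $K$ are equivalent. Therefore
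\[
|d_j(M)-d_j(M_n)|\le Ce^{-n(K+1/2-j)/2}\qquad(j\le K).
\]
Hence $c_j:=\lim_{M\to\infty}d_j(M)$ exists, and \eqref{withM} holds with $c_j$ in place of $d_j(M)$. As $K$ is arbitrary, this is \eqref{eq:main}. With $\Theta$ given explicitly by \eqref{Theta},
\begin{equation}\label{c0}
c_0=\lim_{\tau\to0}\Big(\frac\kappa2\tr\big(QP_\tau\Pi\Theta\Pi P_\tau Q\big)-\log\frac1\tau\Big)-\kappa-1-\log\kappa.
\end{equation}

A general $\varphi$ lies above a smooth bump and below a summable combination of translates of one. By Minkowski's inequality and translation invariance, the upper bound for the bump carries over with an additive error $O(h)$ in $\log\E[X_T^h]$. This error is negligible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{sched}]
Choose $t_*$ attaining $\Sigma$ up to a factor $2$. Lemma \ref{crude} gives $t_*\le4T$. Put $\lambda=\lambda(t_*)$ and $w=h^5/(\iota\lambda)$. Since $\lambda T\ge e^{\sqrt h/2}$, we have $w\le\iota^3T$. So $|\lambda(t)-\lambda|\le\iota\lambda$ for $|t-t_*|\le2w$. Define
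\[
\zeta(t)=e^{-\Lambda(t)-\iota\lambda|t-t_*|}\,\min\big(1,\,2-|t-t_*|/w\big)_+\,1_{t\ge0}.
\]
Then $|\zeta'+\lambda\zeta|\le2\iota\lambda\zeta+\zeta_1$, where $\zeta_1$ consists of a unit atom at $0$ and the density $w^{-1}e^{-h^5-\Lambda(t)}$ on $\{t\ge0:|t-t_*|\le2w\}$.

Splitting this set into intervals of length $1/\lambda_1$ gives $\cS(m')\le C^h+C\lambda_1e^{-h^5}\Sigma$. The interval $[t_*,t_*+1/\lambda_1]$ alone gives $\cS(m)\ge c\Sigma$. So $m$ is quasi-stationary with rate $\lambda$. Proposition \ref{key} now gives $\lambda\in(\lambda_-,\lambda_+)$ and
\[
e^{-Ch^2}\le m(\la1,v\ra^h)\le4w\,e^{-\Lambda(t_*)+2w\lambda}\,\mathsf f(t_*+2w).\qedhere
\]
\end{proof}

\section{Upper tail estimates}\label{sec:tail}

\begin{proof}[Proof of Theorem \ref{tail}]
Let $\Phi(h)=\log\E[X_t^h]$ and
\[
\Psi(h)=t\exp\Big(\kappa h+\theta+\sum_{j\le2K+6}c_jh^{-j/2}\Big).
\]
For large $h$, the functions $\Psi$, $\Psi'$ and $\Psi''$ are comparable. Put $s=\log z$ and define $h\sim\ell/\kappa$ by $\Psi'(h)=s$. Let $\epsilon=h^{-(K+3)/2}$. By Theorem \ref{main}, $\Phi=\Psi+o(\epsilon^2s)$ on $[h,h+1]$. Markov's inequality gives
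\[
-\log\P(X_t>z)\ge hs-\Psi(h)-o(\epsilon^2s).
\]

For the converse, let $h'=h+2\epsilon$ and $s'=\Psi'(h+4\epsilon)$. Let $\P'$ have density $X_t^{h'}e^{-\Phi(h')}$ with respect to $\P$. Then
\begin{align*}
\P'(\log X_t\le s)&\le e^{\Phi(h'-\epsilon)-\Phi(h')+\epsilon s}\le e^{-c\epsilon^2s},\\
\P'(\log X_t\ge s')&\le e^{\Phi(h'+\epsilon)-\Phi(h')-\epsilon s'}\le e^{-c\epsilon^2s}.
\end{align*}
Since $\epsilon^2s\to\infty$, it follows that $\P(X_t>z)\ge\frac12e^{\Phi(h')-h's'}$. Combining the two bounds,
\[
-\log\P(X_t>z)=s\Big(h-\frac{\Psi(h)}{\Psi'(h)}+O(h\epsilon)\Big).
\]
Here $\Psi/\Psi'=\kappa^{-1}+O(h^{-3/2})$ is a power series in $h^{-1/2}$. The equation $\Psi'(h)=s$ reads
\[
\ell=\kappa h+c_0+\log\kappa+c_1h^{-1/2}+\cdots.
\]
Inverting this series expresses $\kappa h-\ell$ as a power series in $\ell^{-1/2}$, beginning with $-c_0-\log\kappa-c_1\sqrt{\kappa/\ell}$. Substituting it in the previous formula gives the theorem.
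\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{crude}]
The first bound, for all orders up to $2h$, follows from (F3) with $n=\lceil2h\rceil$ and Jensen's inequality.

For the upper bound on $\mathsf f$, apply Minkowski's inequality to the masses of the unit squares $\square_k$, averaged over $s\in[t,t+1/\lambda_1]$. If $|k|\ge\lambda_1(1+t)$, then
\[
\E v_s(\square_k)^h\le\big(\E v_s(\square_k)\;\E v_s(\square_k)^{2h-1}\big)^{1/2}\le C^he^{-c|k|^2/(1+t)+\lambda_1(1+t)}\le e^{-h|k|}.
\]
There are at most $C\lambda_1^2(1+t)^2$ other squares. The indicator of each lies below a function of bounded norm with frequencies at most $1$. So each of them contributes at most $C(\lambda_1\mathsf s(t))^{1/h}$ to the $L^h$ norm.

For the lower bound, let $n=\lfloor h\rfloor$ and $t_1=n^{-10}$. Choose a frame centred at a point where $\varphi>0$, with $(n-1)g_{t_1}=a_*(1+3/n)$. By \eqref{two}, $r^{-2}=e^{\kappa h+O(\log h)}$. Let $u$ be $Q$, smoothly truncated at radius $n$ and normalized. Set
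\[
\mathsf j=g_{t_1}\int_0^{t_1}e^{-Bs}\nu*p_{2s}\dd s,\qquad J=1+\sum_{i<j}\mathsf j(x_i-x_j),\qquad\Phi=u^{\otimes n}.
\]
By \eqref{two} and $\nu*p_{2s}\le1/(8\pi s)$,
\[
2\Delta\mathsf j+U(1+\mathsf j)\ge g_{t_1}e^{-Bt_1}\nu*p_{2t_1}.
\]
Also $\|\mathsf j\|_{L^1}+\|\mathsf j\|^2\le Ct_1$. Hence $\|J\Phi\|=1+o(1)$, and
\[
\la J\Phi,H_nJ\Phi\ra=\int\Phi^2JH_nJ-\int J^2|\nabla\Phi|^2\ge\binom n2g_{t_1}\int u^4-n-o(1)=3-o(1).
\]
As $H_n\le\lambda_1$, the spectral projection of $J\Phi$ on $\{H_n\ge1\}$ has squared norm at least $1/\lambda_1$.

Delete the range $s\le e^{-n^3}$ from the integral defining $\mathsf j$. This changes $J\Phi$ by $O(n^2e^{-n^3/2})$ in $L^2$ and leaves a function between $0$ and $n^5\Phi$. Since $e^{tH_n}$ has a positive kernel,
\[
n^{10}\la\Phi,e^{tH_n}\Phi\ra\ge e^t/(4\lambda_1).
\]
In this frame $u$ is bounded, and it is at most $C/r$ times the initial datum. Returning to the original frame gives $\E\la1,v_t\ra^n\ge e^{t/r^2-Ch^2}$. Jensen's inequality finishes the proof.
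\end{proof}

\begin{proof}[Proof of Lemma \ref{ric}]
By (Q2), $L\ge c$ and $L-2\sK\ge0$, with $\ker(L-2\sK)=\operatorname{span}(z_i)$. Define
\begin{equation}\label{Theta}
\sE=\big(L^{1/2}(L-2\sK)L^{1/2}\big)^{1/2},\qquad\sB=L^{-1/2}\sE L^{-1/2},\qquad\Theta=\frac{1-\sB}{1+\sB}.
\end{equation}
The operator $\sE^2\le L^2$ is a relatively compact perturbation of $L^2$. So $0$ is an isolated eigenvalue of $\sE$, we have $0\le\sB\le1$, and $\ker\sB=\operatorname{span}(z_i)$. The integral
\[
(L-\sE)L^{-1/2}=\frac4\pi\int_0^\infty\frac{s^2}{\sE^2+s^2}\,L^{1/2}\sK L^{-1/2}\,\frac{L^{1/2}}{L^2+s^2}\dd s
\]
converges in norm. Hence $1-\sB$ and $\Theta$ map $L^2$ to $H^1$. It follows that $1+\sB$ is an isomorphism of $H^{\pm1}$, with inverse $\frac12(1+\Theta)$.

We have $\sB L\sB=L-2\sK$. Multiplying the identity in (a) on both sides by $1+\sB$ reduces it to this relation. The same relation gives
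\[
\cA=-\mathsf U\sE\mathsf U^{-1},\qquad\mathsf U:=(1+\sB)L^{1/2}:L^2\to H^{-1}.
\]
So $e^{t\cA}$ converges exponentially fast to a projection onto $\operatorname{span}(z_i)$. This holds on $H^{-1}$, and by smoothing also on $L^2$. By symmetry, $\la z_i,L^{-1}z_j\ra=0$ for $i\ne j$. Part (b) now follows from $\sB z_i=0$ and the identity in (a).

Next we record a principle. Suppose that $\cA_1=\Delta-1+\mathsf V$, where $\|\mathsf Vf\|_{0,-n}\le C_n\|f\|_{0,n}$ for all $n$, and that $e^{t\cA_1}$ decays exponentially on $L^2$. Then $\cA_1$ satisfies \eqref{decay}. Indeed, $S_t=e^{t(\Delta-1)}$ satisfies it, and Duhamel's formula reads
\[
e^{\cdot\,\cA_1}=S+S*\mathsf VS+S*\mathsf Ve^{\cdot\,\cA_1}*\mathsf VS,
\]
with convolutions in time. Operators on $u^\perp$ are extended by $-1$ on $u$. The principle applies in particular to $-L$.

The identity in (a) has the two integral forms
\[
\Theta=\int_0^\infty e^{-tL}\sK(1+\Theta)e^{t\cA}\dd t,\qquad\la\eta,\Theta\eta\ra=\int_0^\infty\|Q(1+\Theta)e^{-tL}\eta\|^2\dd t.
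\]
The first gives $\|\Theta\eta\|_{0,-n}\le C_n\|\eta\|$. By duality, $\|\Theta\eta\|\le C_n\|\eta\|_{0,n}$. The second then gives the bound in (a), which also implies compactness.

Finally, by (b), each $\la z_i^*,\eta\ra$ decays like $e^{-t}$ under $e^{t\cA'}$. The complementary component evolves by $\cA$, with an exponentially decaying forcing. So $e^{t\cA'}$ decays exponentially on $L^2$, and the principle gives (c).
\end{proof}

\end{document}
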